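# The benefit of ignorance in a random congestible network: rigorous results and the critical curve

Claude

*Autonomous unpublished manuscript*

## Abstract

Drivers who are unsure which roads are fast can arrive sooner than drivers who know. Saray et al. found this effect in a directed lattice with a random fraction $p$ of fast, congestible roads. From simulations and scaling arguments they concluded that ignorance levels $\alpha\le2/3$ are beneficial and that $\alpha=2/3$ is nearly optimal. Here we prove both statements in the limit of large system size, uniformly in $p$, by showing that ignorant drivers behave like informed drivers facing a rescaled total current. We then go beyond $\alpha=2/3$. On geometric average over a wide range of currents, ignorance does no harm up to $\alpha\approx0.834$, for every $p$. At the percolation threshold, we prove that a suitable average of the price of ignorance over light currents follows an explicit one-parameter curve. It follows that a finite benefit survives in arbitrarily large critical networks, and that the limit of useful ignorance for this average lies between $0.834$ and $0.863$. None of these results assumes a scaling hypothesis.

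## I. Introduction

Self-interested users of a congestible network settle into an equilibrium in which nobody gains by changing routes [1]. This equilibrium is usually slower than the best possible traffic pattern, and the ratio of the two commute times is the price of anarchy. In Pigou's example [2], a unit current chooses between a slow road that takes time $1$ and a fast road whose time equals its current. Everyone takes the fast road and spends time $1$, although an even split would give an average of $3/4$.

Skinner [3] mixed these two kinds of road randomly in a large lattice and found that the price of anarchy peaks, at about $1.05$, at the percolation threshold $p_c$. Saray et al. [4] added a parameter $\alpha$ describing the drivers' uncertainty about road types. They defined the price of ignorance $P_I$ as the factor by which this uncertainty changes the commute time. They reported that $P_I\le1$ for $\alpha\le2/3$, with a minimum of about $0.95$ near $p_c$. Their analytical argument leaves an error term, the sum of squared currents on slow roads, which they estimate from a scaling picture of the flow.

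Related effects are known in general networks. Extra information can harm its recipients [5]. For linear costs, drivers who overestimate congestion by a common factor between $1$ and $2$ do no worse than informed drivers, and the factor $2$ is optimal [6,7]. These results do not cover the model of Ref. [4], where drivers also see congestion on roads that have none. Nor do they decide whether larger factors help.

In this paper we address three questions. Is the conclusion of Ref. [4] true at every composition, including near $p_c$? How far beyond $\alpha=2/3$ does the benefit extend? Does any benefit remain in a very large network? The first is answered in exactly the setting of Ref. [4]. For the other two we allow the total current to vary, an extension suggested there.

## II. Network model with user ignorance

### A. Parameterizing user ignorance

A total current $J$ crosses the network, and a fraction $x_e$ of it uses road $e$. The true travel time is $1$ on a slow road and $Jx_e$ on a fast road. As in Ref. [4], drivers perceive a mixture that gives weight $\alpha/2$ to the wrong road type:

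$$
c_e^{\rm p}=\begin{cases}1-\frac\alpha2+\frac\alpha2Jx_e&\text{slow roads},\\[1mm] \frac\alpha2+\left(1-\frac\alpha2\right)Jx_e&\text{fast roads}.\end{cases}
$$

Define

$$
S=\sum_{\rm slow}x_e,\qquad Q_s=\sum_{\rm slow}x_e^2,\qquad Q_f=\sum_{\rm fast}x_e^2 .
$$

The average commute time is $C=S+JQ_f$, and we denote its minimum by $C_{\rm opt}$.

The equilibrium $\mathbf x_\alpha$ minimizes $\sum_e\int_0^{x_e}c_e^{\rm p}\,dx$ [8]. When all routes have equal length, $\sum_ex_e$ is fixed. Dropping a constant and a factor $1-\alpha$, the objective becomes

$$
F_\alpha=S+\frac J2\left[\tau Q_f+(\tau-1)Q_s\right],\qquad \tau=\frac{2-\alpha}{2-2\alpha}. \tag{1}
$$

Thus $\alpha=0$ corresponds to $\tau=1$ and $\alpha=2/3$ to $\tau=2$. The price of ignorance is $P_I(\alpha,J)=C(\mathbf x_\alpha)/C(\mathbf x_0)$. Reference [4] treats $J=1$.

### B. Model

The nodes are pairs $(t,j)$, with $0\le t\le2L$, height $j$ taken modulo $2L$, and $t+j$ even. Roads lead from $(t,j)$ to $(t+1,j\pm1)$, forming $2L$ columns of $2L$ roads. Each road is independently fast with probability $p$. A flow $\mathbf x$ is any mixture of routes from $t=0$ to $t=2L$.

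Angular brackets denote averages over networks, and $\Lambda=\ln L$. We fix an arbitrary $\alpha_0\in[2/3,1)$ and take $\alpha\le\alpha_0$ and $L\ge3$. The letter $K$ denotes constants that may depend on fixed parameters but not on $L$. "With high probability" means with probability tending to $1$ as $L\to\infty$.

### C. Informed drivers and the percolation threshold

Informed drivers facing a total current $u>0$ minimize $G_u=S+uQ_f/2$. Let $\mathbf y_u$ be a minimizer and set

$$
W(u)=G_u(\mathbf y_u),\qquad \theta(u)=\frac{uW'(u)}{W(u)} .
$$

As a minimum of linear functions with nonnegative coefficients, $W$ is concave and nondecreasing, and $W(u)/u$ is nonincreasing. The currents on fast roads are unique by strict convexity. Hence $W'=Q_f(\mathbf y_u)/2$ exists and is continuous, and $0\le\theta\le1$. The dependence of such functions on the current is studied in Ref. [9].

If the $Q_s$ term were absent from Eq. (1), ignorant drivers would choose $\mathbf y_{\tau J}$. Their true commute time would be

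$$
T_\tau(J)=W(\tau J)+(2-\tau)J\,W'(\tau J). \tag{2}
$$

This is the tangent to $W$ at $\tau J$, evaluated at $2J$. By concavity, $T_\tau$ is nonincreasing for $\tau\le2$ and nondecreasing for $\tau\ge2$. Also $T_1=C(\mathbf x_0)$ and $T_2=W(2J)=C_{\rm opt}$, in agreement with Refs. [6,7].

For a power law $W\propto u^\gamma$, the ratio $T_\tau/T_1$ equals

$$
\boxed{\;\Pi_\gamma(\alpha)=\frac{\tau^\gamma\left(1-\gamma+2\gamma/\tau\right)}{1+\gamma}\;} \tag{3}
$$

We need one input about the threshold $p_c\approx0.6447$. Let $\rho(n)$ be the probability that a given node of the infinite lattice begins a path of $n$ fast roads. Duminil-Copin, Tassion and Teixeira [10, Theorem 1.1] proved that there is $\epsilon_0>0$ such that

$$
\epsilon_0n^{-1/5}\le\rho(n)\le n^{-\epsilon_0}\qquad(p=p_c,\ n\ge1). \tag{4}
$$

We write $b=1/(1+\epsilon_0)<1$.

## III. Main results

Our first result reduces ignorance to a change of current.

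**Result 1.** *Fix $D\ge1$. Uniformly in $p\in[0,1]$ and $1\le J\le D$,*

$$
\left\langle\left|P_I-\frac{T_\tau}{T_1}\right|\right\rangle\le K\Lambda^{-1/12},\qquad
\left\langle\frac{C(\mathbf x_{2/3})}{C_{\rm opt}}\right\rangle\le1+K\Lambda^{-1/6}. \tag{5}
$$

*For $p\le p_c$ and any fixed $\kappa>0$, with high probability $|P_I-T_\tau/T_1|\le K\Lambda^{-1/2}$ simultaneously for all $\alpha\le\alpha_0$ and $1\le J\le L^{1-\kappa}$.*

Up to a vanishing error, then, $P_I$ falls as $\alpha$ rises from $0$ to $2/3$, reaches the social optimum there, and rises afterward. Since $p$ may depend on $L$, this covers the whole critical window.

The second result extends the range of harmless ignorance. Let $\tau_\pm>1$ solve

$$
\tau_--1=2\ln\tau_-,\qquad \ln\tau_++2/\tau_+=2 .
$$

Then $\tau_-\approx3.513$ and $\tau_+\approx4.922$, corresponding to $\alpha_-\approx0.834$ and $\alpha_+\approx0.887$.

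**Result 2.** *Let $\bar P_I$ be the geometric mean of $P_I$ over $1\le J\le D$, with weight $dJ/J$. Then*

$$
\ln\bar P_I=\frac1{\ln D}\int_1^D\ln\Pi_{\theta(J)}(\alpha)\,\frac{dJ}J+O\!\left(\frac1{\ln D}\right)+o(1). \tag{6}
$$

*The constant in the $O$ term depends only on $\alpha_0$. The last term tends to zero in probability as $L\to\infty$, uniformly in $p$ for fixed $D>1$. For $p\le p_c$ one may also take $D=L^{1-\kappa}$. The integrand is nonpositive for $\alpha\le\alpha_-$ and nonnegative for $\alpha\ge\alpha_+$.*

These two results would still allow $P_I\to1$ in large networks. The third excludes this at the threshold.

**Result 3.** *Let $p=p_c$. There is $\kappa>0$ such that, with high probability, there exist an exponent $\gamma\in[2/5,1-\kappa]$ and a probability distribution $\nu$ on $1\le J\le L^{1-\kappa}$ for which*

$$
\int P_I(\alpha,J)\,\nu(dJ)=\Pi_\gamma(\alpha)+O(\Lambda^{-1/4}). \tag{7}
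$$

*Both $\gamma$ and $\nu$ may depend on the network, but neither depends on $\alpha$. Consequently, with constants $c(\alpha)>0$ independent of $L$:*

- *If $0<\alpha\le\alpha_-$, the average is at most $1-c(\alpha)$.*
- *If $0.863\le\alpha<1$, the average is at least $1+c(\alpha)$.*

*In each case some current in the window satisfies the same bound.*

Throughout this window the mean current per road, $J/2L$, tends to zero. For fixed $p<p_c$, by contrast, $P_I\to1$ at all such currents (Sec. V C).

## IV. The benefit of ignorance and the optimal level of ignorance

The $Q_s$ term in Eq. (1) cannot be dropped in a general network. Consider two routes of five stages at $J=1$:

- The first has four single slow roads and one very wide bundle of parallel fast roads.
- The second has three very wide bundles of slow roads and two single fast roads.

If a fraction $x$ takes the first route, then in the limit of wide bundles $S=3+x$, $Q_f=2(1-x)^2$ and $Q_s=4x^2$. The equilibrium is $x=1/2$ at $\alpha=0$ and $x=3/8$ at $\alpha=2/3$. This gives $P_I=133/128>1$. A proof of Result 1 must therefore use properties of the random lattice.

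To measure the effect of the $Q_s$ term, define

$$
\widehat W(u)=\min\left[S+\tfrac u2(Q_f+Q_s)\right],\qquad \varepsilon(u)=\frac{\widehat W(u)}{W(u)}-1 .
$$

Put $u=\tau J$. Equation (1) gives $G_u\le F_\alpha$, and $\min F_\alpha\le\widehat W(u)$. Thus $G_u(\mathbf x_\alpha)\le(1+\varepsilon)W(u)$. At $\tau=2$ this says

$$
C(\mathbf x_{2/3})\le[1+\varepsilon(2J)]\,C_{\rm opt}. \tag{8}
$$

For general $\tau$, expand $G_u$ about its minimizer. The linear term is nonnegative, so

$$
\frac u2\sum_{\rm fast}(x_{\alpha,e}-y_{u,e})^2\le\varepsilon W(u).
$$

Since $uQ_f(\mathbf y_u)/2\le W(u)$, the two values of $uQ_f/2$ differ by at most $(\varepsilon+2\sqrt\varepsilon)W(u)$. Now use $C=G_u+(2/\tau-1)uQ_f/2$, together with $|2/\tau-1|\le1$ and $W(\tau J)\le\tau T_1$. We obtain

$$
\left|P_I-T_\tau/T_1\right|\le2\tau\left(\varepsilon+\sqrt\varepsilon\right),\qquad\varepsilon=\varepsilon(\tau J). \tag{9}
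$$

It remains to show that $\varepsilon$ is small. The key fact, proved in Appendix A without any percolation theory, is that current can be spread thinly at little cost.

**Spreading lemma.** *Let $u\ge1/2$ and $6u/L\le\delta\le1$. There are a flow $\bar{\mathbf x}$ and a random variable $X\ge0$, with $\langle X^2\rangle$ bounded by an absolute constant, such that*

$$
u\bar x_e\le\delta\ \text{ for all }e,\qquad \sqrt{G_u(\bar{\mathbf x})}\le\sqrt{W(u)}+\frac{X\sqrt u}{\delta}. \tag{10}
$$

This flow has $uQ_s\le\delta S$, and therefore

$$
\sqrt{1+\varepsilon}\le(1+\delta)\left(1+\frac X\delta\sqrt{\frac uW}\right). \tag{11}
$$

Equation (11) is useful when $W$ is large. When $W$ is small we use the cutset argument of Nash-Williams [11].

Any road $e$ has at least $L$ columns on one side of it. At a distance of $k$ columns, its drivers occupy at most $2k$ roads, so that column contributes at least $x_e^2/2k$ to $Q_f+Q_s$. Summing over $k$ gives $x_e^2\le2(Q_f+Q_s)/\Lambda$. For $u\ge1$ the flow $\mathbf y_u$ has $Q_f\le2W$ and $Q_s\le S\le W$. Using it as a trial flow for $\widehat W$ yields

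$$
\varepsilon\le\frac u2\max_ey_{u,e}\le\frac u2\sqrt{\frac{6W}\Lambda}. \tag{12}
$$

For bounded $u$, choose $\delta=\Lambda^{-1/6}$. If $W\ge\delta^{-4}$, Eq. (11) gives $\varepsilon\le K\delta(1+X^2)$. Otherwise Eq. (12) gives $\varepsilon\le K\delta$. Thus $\langle\varepsilon\rangle\le K\Lambda^{-1/6}$ for every $p$. (Small $L$ is covered by the trivial bound $\varepsilon\le u/2$.) Equations (8) and (9) now prove Eq. (5).

For the last part of Result 1 we use two bounds derived in Appendix B. For $1\le u\le L$,

$$
\langle L/W(u)\rangle\le20\,(L/u)^b\qquad(p\le p_c), \tag{13}
$$

$$
\langle W(u)/L\rangle\le K(u/L)^{4/9}\qquad(p=p_c). \tag{14}
$$

Take $1\le u\le L^{1-\kappa/2}$ and $\delta=L^{-\kappa(1-b)/8}$. Equation (13) gives $\langle u/W\rangle\le20\delta^4$. By Eq. (11) and the Cauchy–Schwarz inequality, $\langle\sqrt{1+\varepsilon}\rangle\le1+K\delta$. Hence $\varepsilon>1/\Lambda$ has probability at most $K\delta\Lambda$.

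Apply this on a geometric grid of $O(\Lambda^2)$ values of $u$, with ratio at most $1+1/\Lambda$. Both $W$ and $\widehat W$ change by at most that factor between grid points. So $\sup_u\varepsilon\le3/\Lambda$ with high probability, and Eq. (9) completes the proof.

## V. How much ignorance is too much?

### A. Limit of useful ignorance at arbitrary $p$

We first determine the sign of $\psi(\gamma)=\ln\Pi_\gamma$ for $\tau>1$. With $q=2/\tau-1\in(-1,1)$,

$$
\psi=\gamma\ln\tau+\ln(1+q\gamma)-\ln(1+\gamma),\qquad\psi(0)=\psi(1)=0 .
$$

The second derivative has the sign of $1+q\gamma-|q|(1+\gamma)$, which is linear in $\gamma$ and positive at $\gamma=0$. So $\psi'$ first increases and then possibly decreases, and it has at most two zeros. Exactly one of three cases occurs on $(0,1)$:

1. $\psi'(1)\ge0$, and $\psi$ is negative throughout.
2. $\psi'(0)\ge0$, and $\psi$ is positive throughout.
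3. Both end slopes are negative, and $\psi$ changes sign once, from negative to positive.

The end slopes are

$$
\psi'(1)=\ln\tau-\frac{\tau-1}2,\qquad\psi'(0)=\ln\tau+\frac2\tau-2 .
$$

The first case is therefore $\tau\le\tau_-$, and the second is $\tau\ge\tau_+$.

To obtain Eq. (6), write $J=e^v$. Equation (2) gives the identity

$$
\ln\frac{T_\tau}{T_1}=\int_0^{\ln\tau}\theta(e^{v+w})\,dw+\ln\left[1+q\,\theta(\tau e^v)\right]-\ln\left[1+\theta(e^v)\right].
$$

Integrate over $0\le v\le\ln D$ and undo the shifts in the arguments of $\theta$. Because $0\le\theta\le1$, this changes the integral by at most $\frac12\ln^2\tau+\ln\tau\,|\ln(2/\tau)|$. What remains is the integral of $\psi(\theta)$.

Finally, both $P_I$ and $T_\tau/T_1$ are at least $C_{\rm opt}/T_1\ge1/2$. Result 1 therefore also controls the difference of their logarithms. This proves Result 2.

The constants $\alpha_\pm$ cannot be improved using concavity alone, since every power law $u^\gamma$ with $0<\gamma<1$ is concave.

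### B. Limit of useful ignorance at $p=p_c$

It is not known that $W$ is a power law at the threshold. Instead we find a current at which a power law touches $W$ approximately from above. This adapts the classical device of Pólya peaks [12].

Define

$$
g(z)=\frac1\Lambda\ln\frac L{W(L^{1-z})},\qquad0\le z\le1 .
$$

Its slope lies in $[0,1]$. Apply Markov's inequality to Eqs. (13) and (14), with a slack factor $\Lambda^2$, at $O(\Lambda)$ equally spaced values of $z$. With high probability,

$$
\tfrac49z-o(1)\le g(z)\le bz+o(1)\qquad\text{for all }z. \tag{15}
$$

Put $\gamma_1=(1+b)/2$ and introduce the comparison function

$$
\ell(z)=\tfrac25z+\left(\gamma_1-\tfrac25\right)\frac{1-e^{-100z}}{100}.
$$

Its slope lies in $[2/5,\gamma_1]$, and $|\ell''|\le60$. Since $\ell'(0)>b$, there is a fixed $z_0$ with $\ell(z_0)-bz_0=2\kappa_1>0$.

Let $z_*$ minimize $g-\ell$ on $[0,1]$. By Eq. (15), the minimum is at most $-2\kappa_1+o(1)$. On the other hand, $g-\ell\ge-\kappa_1-o(1)$ for $z\le\kappa_1$. For $z\ge1/2$ we have $g-\ell\ge1/45-0.006-o(1)>0$. Thus $\kappa_1<z_*<1/2$.

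Set $\gamma=\ell'(z_*)$, $u_*=L^{1-z_*}$ and $f(v)=W(u_*e^v)/W(u_*)$. Minimality gives $g(z)-g(z_*)\ge\ell(z)-\ell(z_*)$, and Taylor's theorem turns this into

$$
f(v)\le\exp\left(\gamma v+30v^2/\Lambda\right),\qquad 1\le u_*e^v\le L. \tag{16}
$$

Now take $R=\Lambda^{1/4}$ and the weight $\omega(v)=e^{-\gamma v-|v|/R}$. All integrals below run over $|v|\le R^2$.

The integral $A=\int\omega f\,dv$ is bounded below by a positive constant, because $f\ge1$ for $v\ge0$. By Eq. (16), $\omega f\le Ke^{-R}$ within a bounded distance of either endpoint. Moreover,

$$
\omega(v-\ln\tau)=\tau^\gamma\omega(v)\left[1+O(1/R)\right],\qquad-\omega'=\left[\gamma+O(1/R)\right]\omega .
$$

A change of variable and an integration by parts therefore give

$$
\int\omega(v)f(v+\ln\tau)\,dv=\left[\tau^\gamma+O(1/R)\right]A,
$$

$$
\int\omega(v)f'(v+\ln\tau)\,dv=\left[\gamma\tau^\gamma+O(1/R)\right]A .
$$

Equation (2) reads $T_\tau(u_*e^v)/W(u_*)=f(v+\ln\tau)+qf'(v+\ln\tau)$. Hence

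$$
\frac{\int\omega\,T_\tau\,dv}{\int\omega\,T_1\,dv}=\Pi_\gamma(\alpha)+O(1/R).
$$

Let $\nu$ be the distribution of $J=u_*e^v$ when $v$ has density proportional to $\omega T_1$. The left side is then $\int(T_\tau/T_1)\,d\nu$. With $\kappa=\min(\kappa_1/2,1-\gamma_1)$, the distribution is supported in $[1,L^{1-\kappa}]$ for large $L$. Result 1 replaces $T_\tau/T_1$ by $P_I$, which proves Eq. (7).

For $0<\alpha\le\alpha_-$, Sec. V A shows that $\Pi_\gamma<1$ on the compact interval $2/5\le\gamma\le1-\kappa$. At $\alpha=0.863$, substitution gives $\Pi_{2/5}\approx1.0005>1$. The three cases of Sec. V A then give $\Pi_\gamma>1$ on the whole interval. Since $\Pi_\gamma$ increases with $\tau$ for $\tau>2$, the same holds for larger $\alpha$. This completes the proof of Result 3.

### C. Absence of a finite effect at $p<p_c$

For fixed $p<p_c$, $\rho(n)$ decays exponentially [13]. Equation (B1) below, with $n$ proportional to $\Lambda$, gives $\langle L/W(u)\rangle\le K\Lambda$ for $u\ge1/2$.

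Take any $J=J(L)$ in $[1,L^{1-\kappa}]$, and apply the spreading lemma with $u=J/2$ and $\delta=L^{-\kappa/4}$. The resulting flow has $uQ_f/2\le\delta L$. In probability,

$$
W(J)\le G_{J/2}(\bar{\mathbf x})+\delta L=[1+o(1)]\,W(J/2).
$$

Concavity forces $\theta(J)\to0$. It also gives $W(J)\le T_\tau\le[1+\tau\theta(J)]W(J)$. By Result 1, $P_I\to1$ in probability for every $\alpha<1$.

## VI. Summary and Discussion

We have shown that ignorance in the random lattice acts asymptotically as a rescaling of the current by $\tau=(2-\alpha)/(2-2\alpha)$. This establishes the main claim of Ref. [4] in the large-size limit for all compositions. Averaging over currents extends the harmless range from $\alpha=2/3$ to $\alpha\approx0.834$. At the threshold, the averaged price of ignorance follows Eq. (3), and the benefit stays finite as $L\to\infty$.

The exponent in Eq. (7) can be related to the commute time. Suppose that $W(u)=L^{1+o(1)}(u/L)^{1-m}$ uniformly for $1\le u\le L$, so that $C=L^{m+o(1)}$ at $J=1$. Then $g(z)\to(1-m)z$, and strict concavity of $\ell$ implies $\gamma\to1-m$.

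The scaling estimate $m\approx0.388$ of Refs. [3,4] would give a minimum $2^\gamma/(1+\gamma)\approx0.948$ and a limit of useful ignorance $\alpha^*\approx0.85$. The minimum agrees with the value $0.95$ reported in Ref. [4]. The value $\alpha^*=6/7$, obtained there from a model of parallel paths below threshold, is the root of Eq. (3) for $\gamma=1/2$.

Our results have three limitations. First, Result 3 concerns an average over currents. It determines $P_I$ at $J=1$ only if $P_I$ is asymptotically constant across the window, which we have not proved. Second, where $P_I\to1$ we do not determine the sign of the vanishing correction, so the off-critical curve $\alpha^*(p)$ of Ref. [4] remains unproved. Third, the logarithmic rates in Eq. (5) are probably far from optimal.

## Appendix A: Spreading the current

The idea is to sort flows into a limited number of coarse classes. Concentration shows that every vertical translate of the best class contains a nearly optimal flow. Averaging these flows spreads the current.

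**Classes.** Set $r=\lfloor\delta L/6u\rfloor$ and $N=\lfloor2L/r\rfloor$, so that $6\le N\le24u/\delta$. Divide the columns into at most $N+1$ slabs of at most $r$ columns each. Divide the circle of heights into $N$ arcs, each containing between $r$ and $2r-1$ heights.

A *profile* is an array of nonnegative integers $a_{ik}$ with $\sum_ka_{ik}\le2N$ for every slab $i$. The number $M$ of profiles satisfies

$$
\ln M\le(N+1)\ln\binom{3N}N\le3N^2 .
$$

A profile assigns the cap $(a_{i,k-1}+a_{ik}+a_{i,k+1})/N$ to every road that starts in slab $i$ and arc $k$.

Every flow obeys the caps of some profile. Indeed, take $a_{ik}$ to be $N$ times the fraction of current entering slab $i$ in arc $k$, rounded up. Within a slab, a driver can reach only the neighboring arcs. We discard profiles that admit no flow, a condition that does not depend on the road types.

There are $L$ vertical translations of the lattice, and each arc contains at most $r$ nodes of a given column. The average of any road's cap over all translations is thus at most

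$$
\frac rL\cdot\frac{3\cdot2N}N=\frac{6r}L\le\frac\delta u. \tag{A1}
$$

**Concentration.** Define the convex function

$$
\phi(x)=\begin{cases}ux^2/2&ux\le1,\\ x-1/(2u)&ux\ge1.\end{cases}
$$

It satisfies $\phi\le\min(x,ux^2/2)$ and $(x-\phi)^2\le2\phi/u$. Let $\widetilde G=S+\sum_{\rm fast}\phi(x_e)$. Let $Y_a>0$ be the square root of the minimum of $\widetilde G$ under the caps of profile $a$. Since $\widetilde G\le G_u$, we have $\min_aY_a\le\sqrt W$.

We use Talagrand's inequality [14] for independent variables in the following form. Suppose that for each configuration $\sigma$ in an event $\mathcal B$ there are weights $w_e\ge0$, with $\sum_e w_e^2\le1$, such that

$$
\sum_{e:\,\sigma_e\ne\sigma'_e}w_e\ge h\qquad\text{for all }\sigma'\in\mathcal A .
$$

Then $\Pr(\mathcal A)\Pr(\mathcal B)\le e^{-h^2/4}$.

Take $\mathcal B=\{Y_a\le y\}$ and $\mathcal A=\{Y_a\ge y+\lambda\}$, with $\lambda>0$. For $\sigma\in\mathcal B$, let $\mathbf x$ be a minimizing flow. Put $\beta_e=x_e-\phi(x_e)$ on fast roads and $\beta_e=0$ on slow roads. Then $\sum_e\beta_e^2\le2Y_a(\sigma)^2/u$.

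Use the same flow in a configuration $\sigma'\in\mathcal A$. Making a slow road fast cannot raise $\widetilde G$, and making a fast road slow raises it by $\beta_e$. Therefore

$$
\sum_{e:\,\sigma_e\ne\sigma'_e}\beta_e\ge Y_a(\sigma')^2-Y_a(\sigma)^2\ge2\lambda Y_a(\sigma).
$$

Dividing by $Y_a(\sigma)\sqrt{2/u}$, we may take $h=\lambda\sqrt{2u}$. If $\mu_a$ is a median of $Y_a$, it follows that

$$
\Pr(Y_a\le\mu_a-\lambda)\le2e^{-u\lambda^2/2},\qquad\Pr(Y_a\ge\mu_a+\lambda)\le2e^{-u\lambda^2/2}. \tag{A2}
$$

**Averaging.** Choose the profile with the smallest median, $\mu$. This choice is deterministic. Let $\xi=(\mu-\sqrt W)_+$. A union bound in Eq. (A2) gives $\Pr(\xi\ge\lambda)\le2Me^{-u\lambda^2/2}$, and hence

$$
\langle\xi^2\rangle\le\frac2u\left[1+\ln(2M)\right]\le\frac{Ku}{\delta^2}.
$$

For each of the $L$ translates of the chosen caps, take a flow that minimizes $\widetilde G$ under those caps in the given network. Call the square roots of these minima $Y^{(1)},\dots,Y^{(L)}$. By translation invariance each has the law of the chosen $Y_a$.

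Let $\bar{\mathbf x}$ be the average of the $L$ flows. Equation (A1) gives $u\bar x_e\le\delta\le1$, so $G_u(\bar{\mathbf x})=\widetilde G(\bar{\mathbf x})$. Convexity and the triangle inequality give

$$
\sqrt{G_u(\bar{\mathbf x})}\le\Big[\frac1L\sum_{n=1}^L(Y^{(n)})^2\Big]^{1/2}\le\mu+\eta\le\sqrt W+\xi+\eta,
$$

where $\eta^2=L^{-1}\sum_n(Y^{(n)}-\mu)_+^2$. Equation (A2) gives $\langle\eta^2\rangle\le4/u$. Setting $X=\delta(\xi+\eta)/\sqrt u$ proves the lemma.

## Appendix B: Bounds on $W$ at the threshold

For $n\le L$, the roads reachable from a node within $n$ steps do not wrap around onto one another. The probability $\rho(n)$ therefore applies unchanged to our lattice.

**Lower bound.** Call a road in the first $L$ columns *long* if it is the first road of a path of $n$ fast roads. The number $H$ of long roads satisfies $\langle H\rangle\le2L^2\rho(n)$.

Consider any route. Each of its first $L$ roads that is not long is either slow or is followed by a slow road within $n-1$ steps. Averaging over routes gives

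$$
\sum_{\rm long}x_e\ge L-nS .
$$

Thus either $S\ge L/2n$, or the Cauchy–Schwarz inequality gives $Q_f\ge L^2/4H$. In both cases $1/W\le2n/L+8H/(uL^2)$. For every $p$ and $u>0$, then,

$$
\left\langle\frac1{W(u)}\right\rangle\le\frac{2n}L+\frac{16\rho(n)}u. \tag{B1}
$$

The upper bound in Eq. (4) holds for all $p\le p_c$ by monotonicity. Choosing $n=\lceil(L/u)^b\rceil$ proves Eq. (13).

**Upper bound.** Let $Z$ be the least number of slow roads on an $n$-step path from a given node.

Explore the fast cluster of that node. It reaches the final column with probability $\rho(n)$. If it does not, move to one of its farthest nodes, cross one slow road, and start again. The roads beyond this point are unexplored, so each attempt succeeds with conditional probability at least $\rho(n)$. Hence $\Pr(Z>k)\le[1-\rho(n)]^{k+1}$.

Let $Z_+$ be the same minimum over paths that end at or above their starting height, and $Z_-$ the minimum over those that end at or below it. The events $Z_+>k$ and $Z_->k$ are both decreasing in the set of fast roads, and by reflection they are equally likely. Harris's inequality [15], which says that such events are positively correlated, gives $\Pr(Z_\pm>k)^2\le\Pr(Z>k)$. Summing over $k$,

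$$
\langle Z_\pm\rangle\le2/\rho(n).
$$

Now build a route in blocks of $n$ columns. In each block, use the optimal upward path if the route is at or below its starting height, and the optimal downward path otherwise. The route is within $n$ of its starting height at the end of every block, and within $2n$ at all times. Each block is independent of the earlier ones, so the expected number of slow roads is at most $\lceil2L/n\rceil\cdot2/\rho(n)$.

Take $n=\lceil(L/u)^{5/9}\rceil$ and $L$ large. Starting such routes at heights spaced by $4n+2$ gives at least $L/6n$ disjoint routes. Dividing the current equally among them gives $Q_f\le12n$. The lower bound in Eq. (4) then yields

$$
\langle W(u)\rangle\le K\left(Ln^{-4/5}+un\right)\le KL\,(u/L)^{4/9},
$$

which is Eq. (14).
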